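\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{redrule}{Reduction Rule}
\newtheorem*{kernelagain}{Theorem~\ref{thm:kernel}}
\newtheorem*{fptagain}{Theorem~\ref{thm:fpt}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}_{\ge 0}}
\newcommand{\uvd}{\textsc{Ultrametric Violation Distance}}
\newcommand{\Cuvd}{\textsc{CUVD}}
\newcommand{\Search}{\mathsf{Search}}

\title{Ultrametric Violation Distance:\\ A One-Rule Kernel and a Three-Line Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\uvd{} asks whether the distances between $n$ points can be made ultrametric by changing at most $k$ of them. Fomin, Golovach, and More proved that the problem has a kernel with $3k^2+2k$ points and an algorithm with running time $\cO(9^k k n^2)$, even when every final distance must lie between given thresholds.

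We give short, self-contained proofs of both theorems, in the same generality and with better bounds. A single reduction rule, which deletes a point and changes nothing else, yields a kernel with $k^2+3k$ points. A single branching rule yields running time $\cO(8^k n^2)$. As a by-product, the lemma behind the reduction rule combines with a known matching argument to give a kernel with $4k$ points.
\end{abstract}

\section{Introduction}

A hierarchical clustering of a finite set $X$ can be recorded by listing, for each pair of points, the height at which they first share a cluster. The functions $\rho$ that arise in this way are the \emph{ultrametrics}, characterized by
\[
\rho(xz)\le\max\{\rho(xy),\rho(yz)\}\qquad\text{for all distinct }x,y,z\in X.
\]
Measured distances seldom have this property. In \uvd{}, introduced by Cohen-Addad, Fan, Lee, and de~Mesmay~\cite{CFLM}, one has to restore it by changing at most $k$ distances.

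Fomin, Golovach, and More~\cite{FGM} gave the first polynomial kernel and the first single-exponential algorithm for this problem. Bandyapadhyay et al.~\cite{BLL} then obtained a linear kernel and another single-exponential algorithm by way of general metrics. Both papers face the same obstacle: a set of pairs may meet every violated triangle and still admit no consistent choice of new values. The first paper responds with a finer classification of triangles, and the second with cycles of arbitrary length. This suggests the following question.

\begin{framed}
\noindent\textbf{Question.} Do ordinary violated triangles suffice to obtain a polynomial kernel and a single-exponential algorithm?
\end{framed}

\subsection{Our results}

We show that they do, for the constrained problem studied in~\cite{FGM}.

\begin{framed}
\noindent\textsc{Constrained Ultrametric Violation Distance} (\Cuvd), parameterized by $k$

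\smallskip
\noindent\emph{Input:} A set $X$ of $n$ points, distances and thresholds $d,\tau_\ell,\tau_u\colon\binom X2\to\R$, and an integer $k\ge0$.

\smallskip
\noindent\emph{Task:} Decide whether some ultrametric $\rho$ on $X$ with $\tau_\ell\le\rho\le\tau_u$ differs from $d$ on at most $k$ pairs.
\end{framed}

The input distances need not lie between their thresholds.

\begin{theorem}\label{thm:kernel}
\Cuvd{} has a kernel with at most $k^2+3k$ points and $\cO(k^4\log k)$ bits.
\end{theorem}

\begin{theorem}\label{thm:fpt}
\Cuvd{} can be solved in time $\cO(8^k n^2)$.
\end{theorem}

Since $k^2+3k\le 3k^2+2k$ for every integer $k\ge0$, these statements contain Theorems~1 and~2 of~\cite{FGM}. Their proofs are independent of each other and use no outside results. A short additional argument, needed for neither theorem, gives a linear kernel. The previous bound was $6k$ points, stated for the problem without thresholds~\cite{BLL}.

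\begin{theorem}\label{thm:linear}
\Cuvd{} has a kernel with at most $4k$ points and $\cO(k^2\log k)$ bits.
\end{theorem}

\subsection{Overview of our methods}

\paragraph{The kernel.}
To justify deleting a point $p$, we must be able to put it back into any solution for the other points. We do this in the most direct way. We give $p$ its input distances, and move each remaining distance $xy$ as little as is needed to repair the triangle $pxy$. The result is again an ultrametric, and a pair $xy$ incurs a new cost only if $pxy$ is violated in the input. If all such pairs lie in many violated triangles, then the solution has already paid for them. The thresholds cause no trouble, because projecting onto an interval moves a number towards every member of that interval.

For comparison, the proof in~\cite{FGM} has three classes of pairs, four kinds of bad triangles, and nine rules, two of which are trivial rejections that we also use. It deletes a point only when no bad triangle contains it, so it must first rewrite distances and thresholds to remove such triangles. We delete points that still lie in violated triangles, and this whole stage disappears.

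The shortest earlier argument we know of is the quadratic warm-up kernel in~\cite[Section~4]{BLL}. It uses a characterization of solutions by bad cycles, a lemma on shortest bad cycles, a triangle packing, and two types of witnesses, and it keeps up to $3k^2+7k$ points. It concerns metrics whose input distances respect the thresholds, and ultrametrics are reached by a further exponential rescaling. The proof of Theorem~\ref{thm:kernel} needs none of these steps.

\paragraph{The algorithm.}
We take a violated triangle whose longest side is as long as possible. Either we drop that side all the way to its lower threshold, or we raise one of the other two sides to match it. On the way to a solution, each pair is dropped at most once and raised at most once.

Working from the top down and charging each pair twice are ideas of~\cite{FGM}, and a drop plays the role of marking a pair there. The simplification is that a dropped pair is just a pair with a small distance. We therefore need no marks, levels, auxiliary cluster graphs, case distinction, or preliminary discretization of the solution. The algorithm of~\cite{BLL} is of a different kind. It uses random separation, with success probability at least $2^{-11k}$ per trial, and this analysis does not give the base $9$.

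\subsection{Related Work}

\paragraph{Cluster Editing.}
With two distance values, \uvd{} becomes \textsc{Cluster Editing}. That problem has a kernel with $2k$ vertices~\cite{CM}, and has no $2^{o(k)}n^{\cO(1)}$-time algorithm under the Exponential Time Hypothesis~\cite{KU}. Our counting follows the classical high-degree argument for \textsc{Vertex Cover}~\cite{BG}, versions of which were used for \textsc{Cluster Editing} in~\cite{GGHN} and for $\ell_1$-fitting of ultrametrics in~\cite{GHKNU}. The packing and matching in Theorem~\ref{thm:linear} follow~\cite{BLL}, and the technique goes back to Paul, Perez, and Thomass\'e~\cite{PPT}. Our additions there are the use of Lemma~\ref{lem:pivot}, the treatment of distances outside their thresholds, and a sharper count.

\paragraph{Fitting distances by ultrametrics.}
Constant-factor approximations for \uvd{} are given in~\cite{CFLM,CG,AKLL}. Repairing all triangles through one point is known as \emph{pivoting}. It was used in approximation algorithms by Ailon and Charikar~\cite{AC} and by Cohen-Addad et al.~\cite[Section~2]{CFLM}, who show that a pivot step creates no new violated triangle. We borrow this operation, but apply it to an unknown solution and only in the analysis.

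\section{Preliminaries and basic facts about ultrametrics}

We call pairs of points \emph{edges} and triples of points \emph{triangles}. A function $f$ from edges to $\R$ \emph{violates} a triangle if the largest of its values on the three sides occurs only once. Thus $f$ is an ultrametric exactly when it violates no triangle. When no function is named, ``violated'' refers to $d$. In running times, comparing or copying input numbers takes unit time.

Put $J(e)=[\tau_\ell(e),\tau_u(e)]$. A function $f$ on the edges of $X$, or of a subset of $X$, is \emph{feasible} if $f(e)\in J(e)$ for each of these edges. We write $S(f)=\{e: f(e)\ne d(e)\}$. A \emph{solution} is a feasible ultrametric $\rho$ with $|S(\rho)|\le k$. Note that $S(\rho)$ contains a side of every violated triangle in the domain of $\rho$.

If some $J(e)$ is empty, we reject; for a kernel this means returning a fixed two-point no-instance. If $k=0$, we just test whether $d$ is a solution. So we assume that all $J(e)$ are nonempty and, for the kernels, that $k\ge1$.

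We allow distinct points to be at distance zero. To forbid this, replace each lower threshold $0$ by the least positive input number $\varepsilon$ (by $1$ if there is none). The answer is preserved, since a positive solution $\rho$ of the old instance gives the solution $\max\{\rho,\varepsilon\}$ of the new one. Our kernels keep positive thresholds positive, so all results hold under either convention.

For distinct points $p,x,y$, let
\[
I_p(xy)=
\begin{cases}
\{\max\{d(px),d(py)\}\} & \text{if } d(px)\ne d(py),\\
[0,d(px)] & \text{if } d(px)=d(py).
\end{cases}
\]
This closed interval consists of the values of $xy$ for which the triangle $pxy$ is not violated when $px$ and $py$ keep their input values.

\begin{definition}
The \emph{conflict set} of a point $p$ is
\[
C(p)=\{xy: pxy\text{ is violated}\}=\{e\not\ni p: d(e)\notin I_p(e)\}.
\]
The point $p$ is \emph{admissible} if $d(e)\in J(e)$ for every edge $e\ni p$, and $I_p(e)\cap J(e)\neq\emptyset$ for every edge $e\not\ni p$.
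\end{definition}

\begin{lemma}[Pivoting]\label{lem:pivot}
Let $p$ be admissible and let $\rho$ be a feasible ultrametric on $X\setminus\{p\}$. Then there is a feasible ultrametric $\rho'$ on $X$ with $S(\rho')\subseteq S(\rho)\cup C(p)$.
\end{lemma}

\begin{proof}
Write $h(x)=d(px)$ and set $\rho'(px)=h(x)$. For an edge $xy$ avoiding $p$, let $\rho'(xy)$ be the member of $I_p(xy)$ nearest to $\rho(xy)$. Explicitly,
\[
\rho'(xy)=
\begin{cases}
\max\{h(x),h(y)\} & \text{if } h(x)\ne h(y),\\
\min\{\rho(xy),h(x)\} & \text{if } h(x)=h(y).
\end{cases}
\]

The edges at $p$ keep their input values, which respect the thresholds. For any other edge $e$, choose $s\in I_p(e)\cap J(e)$. The number $\rho'(e)$ lies between $\rho(e)$ and $s$, and hence in $J(e)$. Moreover, if $e\notin S(\rho)\cup C(p)$, then $\rho(e)=d(e)\in I_p(e)$, and so $\rho'(e)=d(e)$.

It remains to check the triangles. By the definition of $I_p$, the function $\rho'$ violates no triangle through $p$. Let $xyz$ avoid $p$, with $h(x)\le h(y)\le h(z)$. No side has $\rho'$-value above $h(z)$. If $h(x)<h(z)$, then $xz$ has value $h(z)$, and so does $yz$ (when $h(y)<h(z)$) or $xy$ (when $h(y)=h(z)$). If $h(x)=h(z)$, then the three values come from those of $\rho$ by the nondecreasing map $r\mapsto\min\{r,h(z)\}$, so the largest still occurs at least twice.
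\end{proof}

\section{Polynomial kernel for \Cuvd}

Call an edge \emph{heavy} if it lies in at least $k+2$ violated triangles, that is, in at least $k+2$ conflict sets.

\begin{kernelagain}
\Cuvd{} has a kernel with at most $k^2+3k$ points and $\cO(k^4\log k)$ bits.
\end{kernelagain}

\begin{proof}
Apply the following rule as long as possible, each time with respect to the current instance. This takes polynomial time.

\begin{leftbar}
\begin{redrule}\label{rule:main}
If $p$ is admissible and every edge of $C(p)$ is heavy, delete $p$.
\end{redrule}
\end{leftbar}

\begin{claim}
Reduction Rule~\ref{rule:main} preserves the answer.
\end{claim}

\begin{proof}
A solution on $X$ restricts to a solution on $X\setminus\{p\}$. Conversely, let $\rho$ be a solution on $X\setminus\{p\}$. Each $e\in C(p)$ lies in $k+1$ violated triangles that avoid $p$. Every one of them has a side in $S(\rho)$, and any two share only $e$. As $|S(\rho)|\le k$, this forces $e\in S(\rho)$. Hence $C(p)\subseteq S(\rho)$, and Lemma~\ref{lem:pivot} gives a solution on $X$.
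\end{proof}

\begin{claim}
A yes-instance to which the rule does not apply has at most $k^2+3k$ points.
\end{claim}

\begin{proof}
Let $\rho$ be a solution. At most $2k$ points are endpoints of edges of $S(\rho)$. Let $p$ be any other point. Then $\rho$ agrees with $d$ on the edges at $p$, so $\rho(e)\in I_p(e)\cap J(e)$ for all $e\not\ni p$. It follows that $p$ is admissible and that $C(p)\subseteq S(\rho)$. Since the rule does not apply, $C(p)$ contains an edge of $S(\rho)$ that is not heavy. There are at most $k$ such edges, and each lies in at most $k+1$ conflict sets. Therefore $n\le 2k+k(k+1)$.
\end{proof}

If more than $k^2+3k$ points remain, we reject. Otherwise, let $v_1<\dots<v_L$ be the positive values among the remaining distances and thresholds, and replace each $v_i$ by $i$. This replacement extends to an increasing bijection of $\R$. Being a solution depends only on comparisons between numbers, so the answer is unchanged. The instance now consists of $\cO(k^4)$ integers of $\cO(\log k)$ bits each.
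\end{proof}

\subsection{A by-product: a linear kernel}

Pivoting at several points in succession gives a smaller kernel. Nothing else in the paper depends on this subsection.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Call an edge $e$ \emph{unfit} if $d(e)\notin J(e)$. Start with the family of all unfit edges, and greedily add violated triangles while keeping the members edge-disjoint. A solution changes an edge of each member, so we reject if there are more than $k$ members. Otherwise they cover a set $W$ of at most $3k$ points. Every violated triangle shares an edge with a member. Hence for $z\notin W$, all edges of $C(z)$ lie inside $W$.

Let $A$ be the set of admissible points outside $W$. Compute a maximum matching in the bipartite graph that joins each $z\in A$ to the elements of $C(z)$.

\begin{leftbar}
\begin{redrule}\label{rule:matching}
If some $p\in A$ is unmatched, delete $p$.
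\end{redrule}
\end{leftbar}

\begin{claim}
Reduction Rule~\ref{rule:matching} preserves the answer.
\end{claim}

\begin{proof}
Again we only need to turn a solution $\rho$ on $X\setminus\{p\}$ into a solution on $X$. Let $Z\subseteq A$ consist of $p$ and the points reachable from it by alternating paths, and let $F=\bigcup_{z\in Z}C(z)$. There is no augmenting path, so every $e\in F$ is matched to its own point $z_e\in Z\setminus\{p\}$.

Insert $p$ by Lemma~\ref{lem:pivot}. Then remove each other point of $Z$ in turn, and insert it again by the same lemma. We obtain a feasible ultrametric $\rho'$ on $X$ with
\[
S(\rho')\subseteq F\cup\{e\in S(\rho): e\cap Z=\emptyset\}.
\]
For $e\in F\setminus S(\rho)$, the violated triangle $e\cup\{z_e\}$ avoids $p$, so $S(\rho)$ contains an edge from $z_e$ to $W$. These edges are distinct, and none of them is in $S(\rho')$. Thus $|S(\rho')|\le|S(\rho)|$.
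\end{proof}

\begin{claim}
A yes-instance in which all of $A$ is matched has at most $4k$ points.
\end{claim}

\begin{proof}
Let $\rho$ be a solution, and let $s$ edges of $S(\rho)$ lie inside $W$. At most $k-s$ points outside $W$ are joined to $W$ by an edge of $S(\rho)$. Let $z$ be any other point outside $W$. No edge at $z$ is unfit. For $e\not\ni z$, the set $I_z(e)\cap J(e)$ contains $\rho(e)$ if $e\subseteq W$, and contains $d(e)$ otherwise. So $z\in A$ and $C(z)\subseteq S(\rho)$, and $z$ is matched to one of the $s$ edges above. Hence $n\le 3k+(k-s)+s$.
\end{proof}

Apply the rule exhaustively, recomputing $W$, $A$, and the matching after each deletion. Reject if more than $4k$ points remain, and otherwise replace the numbers by their ranks as before.
\end{proof}

\section{Single-exponential algorithm for \Cuvd}

If $f$ violates a triangle, we call its unique longest side the \emph{top} and the other two sides the \emph{legs}. The value of $f$ on the top is the \emph{height} of the triangle. A highest violated triangle can clearly be found in time $\cO(n^3)$. The next lemma, a routine nearest-neighbor elimination, serves only to save a factor of $n$.

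\begin{lemma}\label{lem:find}
Given $f$, one can find a highest triangle violated by $f$, or determine that there is none, in time $\cO(n^2)$.
\end{lemma}

\begin{proof}
While at least three points remain, choose a remaining point $x$ and a remaining point $y\neq x$ minimizing $f(xy)$. Inspect the triangles $xyz$ for all other remaining points $z$, and discard $x$. At the end, return the highest violated triangle that was inspected, if any. Each round takes time $\cO(n)$.

Suppose that at the start of a round the remaining points contain a violated triangle $T$ of height $t$. By induction, it suffices to find a violated triangle of height at least $t$ that is inspected in this round or avoids $x$. We may assume that $x\in T$ and $y\notin T$, as otherwise $T$ will do. Call an edge \emph{short} if its value is below $t$. Any triangle with exactly two short sides is violated and has height at least $t$. Since $T$ has a short side at $x$, the edge $xy$ is short. If for some $z$ exactly one of $xz$ and $yz$ is short, take $xyz$. Otherwise, replacing $x$ by $y$ in $T$ gives a triangle with exactly two short sides that avoids $x$.
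\end{proof}

\begin{fptagain}
\Cuvd{} can be solved in time $\cO(8^k n^2)$.
\end{fptagain}

\begin{proof}
Let $f_0(e)=d(e)$ if $d(e)\in J(e)$, and $f_0(e)=\tau_\ell(e)$ otherwise. We call $\Search(f_0,k,k)$, defined below. Here $f[e\gets t]$ denotes $f$ with its value on $e$ replaced by $t$.

\begin{framed}
\noindent\textbf{Algorithm} $\Search(f,a,b)$
\begin{enumerate}
\item If $a<0$ or $b<0$, return false.
\item If $f$ violates no triangle, return whether $f$ is a solution.
\item Take a highest triangle violated by $f$, with top $e$, legs $e_1,e_2$, and height $t$. Return the OR of
\begin{align*}
&\Search(f[e\gets\tau_\ell(e)],\,a-1,\,b) &&\text{(\emph{drop} the top)},\\
&\Search(f[e_i\gets t],\,a,\,b-1)\quad\text{for } i=1,2 &&\text{(\emph{raise} a leg)}.
\end{align*}
\end{enumerate}
\end{framed}

\noindent\emph{Correctness.}
The algorithm accepts only after verifying a solution. Conversely, let $\rho$ be a solution, and follow one branch of the recursion as follows. If $\rho(e)<t$, drop $e$. Otherwise the ultrametric inequality gives a leg $e_i$ with $\rho(e_i)\ge\rho(e)\ge t$, and we raise that leg.

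Along this branch, $f$ is feasible and agrees with $\rho$ outside $S(\rho)$. Indeed, this holds for $f_0$. It is preserved because the edge $g$ changed in a step satisfies
\begin{equation}\label{eq:step}
f(g)\ne\rho(g)\ \text{ before the step},\qquad \tau_\ell(g)\le f(g)\le\rho(g)\ \text{ after it}.
\end{equation}
In particular, only edges of $S(\rho)$ are ever changed.

\begin{claim}
Along this branch, each edge is dropped at most once and raised at most once.
\end{claim}

\begin{proof}
We drop $g$ only when $f(g)>\rho(g)$. By~\eqref{eq:step}, an edge that has been changed is never dropped afterwards.

Next, the height $t$ never increases. The changed edge has value at most $t$ both before and after the step, so a violated triangle of height above $t$ after the step would already have been one before it. Consequently, an edge raised to $t$ is never again a leg of the chosen triangle, and is not raised again.
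\end{proof}

The branch therefore makes at most $k$ drops and at most $k$ raises. So it ends in line~2, with a feasible ultrametric $f$ satisfying $S(f)\subseteq S(\rho)$, and the algorithm accepts.

\medskip
\noindent\emph{Running time.}
At most $\binom{i+j}{i}2^j\le 2^i4^j$ calls are reached by exactly $i$ drops and $j$ raises. Summing over $0\le i,j\le k$ shows that $\cO(8^k)$ calls get past line~1. Each of them makes at most three further calls and takes time $\cO(n^2)$ by Lemma~\ref{lem:find}.
\end{proof}

\section{Conclusion and open questions}

Both theorems of~\cite{FGM} follow from arguments about ordinary violated triangles. The kernel rests on pivoting a solution at a deleted point, and the algorithm on branching at a highest violated triangle. We leave two questions.

\begin{itemize}
\item \textbf{Smaller kernels.} Does \Cuvd{} have a kernel with $2k$ points, as \textsc{Cluster Editing} does?
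\item \textbf{Faster branching.} Our search may branch twice on the same edge. Is there an equally simple algorithm that branches only once per changed edge, and so runs in time $3^k n^{\cO(1)}$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AC}
N.~Ailon and M.~Charikar.
Fitting tree metrics: Hierarchical clustering and phylogeny.
\emph{SIAM J. Comput.}, 40(5):1275--1291, 2011.

\bibitem{AKLL}
H.-C.~An, M.-J.~Kao, C.~Lee, and M.-T.~Lee.
Handling LP-rounding for hierarchical clustering and fitting distances by ultrametrics.
In \emph{FOCS}, 2025. arXiv:2504.06700.

\bibitem{BLL}
S.~Bandyapadhyay, W.~Lochet, D.~Lokshtanov, S.~Saurabh, C.~Sonar, V.~Surianarayanan, and J.~Xue.
How to fix a broken metric: A linear kernel, tight bounds, and tree metrics.
arXiv:2610.07690, 2026.

\bibitem{BG}
J.~F.~Buss and J.~Goldsmith.
Nondeterminism within P.
\emph{SIAM J. Comput.}, 22(3):560--572, 1993.

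\bibitem{CG}
M.~Charikar and R.~Gao.
Improved approximations for ultrametric violation distance.
In \emph{SODA}, 2024. arXiv:2311.04533.

\bibitem{CM}
J.~Chen and J.~Meng.
A $2k$ kernel for the cluster editing problem.
\emph{J. Comput. Syst. Sci.}, 78(1):211--220, 2012.

\bibitem{CFLM}
V.~Cohen-Addad, C.~Fan, E.~Lee, and A.~de~Mesmay.
Fitting metrics and ultrametrics with minimum disagreements.
In \emph{FOCS}, 2022. arXiv:2208.13920.

\bibitem{FGM}
F.~V.~Fomin, P.~A.~Golovach, and Y.~H.~More.
Ultrametric Violation Distance: Polynomial kernel and FPT algorithm.
arXiv:2608.09546, 2026.

\bibitem{GGHN}
J.~Gramm, J.~Guo, F.~H\"uffner, and R.~Niedermeier.
Graph-modeled data clustering: Fixed-parameter algorithms for clique generation.
\emph{Theory Comput. Syst.}, 38:373--392, 2005.

\bibitem{GHKNU}
J.~Guo, S.~Hartung, C.~Komusiewicz, R.~Niedermeier, and J.~Uhlmann.
Exact algorithms and experiments for hierarchical tree clustering.
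In \emph{AAAI}, 2010.

\bibitem{KU}
C.~Komusiewicz and J.~Uhlmann.
Cluster editing with locally bounded modifications.
\emph{Discrete Appl. Math.}, 160(15):2259--2270, 2012.

\bibitem{PPT}
C.~Paul, A.~Perez, and S.~Thomass\'e.
Conflict Packing: an unifying technique to obtain polynomial kernels for editing problems on dense instances.
arXiv:1101.4491, 2011.

\end{thebibliography}

\end{document}
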